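\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newcommand{\bp}{\mathbf p}\newcommand{\bq}{\mathbf q}\newcommand{\bP}{\mathbf P}
\newcommand{\bx}{\mathbf x}\newcommand{\by}{\mathbf y}\newcommand{\bv}{\mathbf v}
\newcommand{\bu}{\mathbf u}\newcommand{\bn}{\mathbf n}\newcommand{\be}{\mathbf e}
\newcommand{\bth}{\boldsymbol\theta}
\begin{document}
\title{Comment on the loss of coincidence in ``doubly special relativity'' with arbitrary multiparticle boosts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the loss of coincidence of wave packets described in gr-qc/0308049 survives every choice of momentum-space measure, of ordering and of multiparticle boost. With $\kappa$-Minkowski coordinates it is unavoidable for two photons, and we find the optimal lower bound for head-on pairs. With commuting coordinates and an energy-dependent speed of light it can be avoided for two photons but not for three, and we find the order of the smallest possible effect.
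\end{abstract}

\section{Introduction}

In their letter \cite{SU} Sch\"utzhold and Unruh argued that in ``Doubly Special Relativity'' (DSR) two wave packets which hit each other in one frame may miss each other in another. Arzano's Comment \cite{A} objected that the calculation neglects the integration measure, the bound on energies and the ordering of non-commuting coordinates, and that it is doubtful whether a Planckian particle has a measurable trajectory. It concluded that the effect had not been established, and added that composite systems require a proper multiparticle theory.

The effect has since been studied for particular transformation laws (see e.g.\ \cite{H,Sm,AK,ALR}, and \cite{LZ} for a related difficulty). For a three-parameter family of one-particle boosts, at first order in the deformation length $\ell$, its size is $\eta\ell EL$, where $\eta$ is the rapidity, $E$ the energy and $L$ the distance from the observer \cite{AMMR}. This is now understood as a relativity of locality \cite{RL}. These calculations leave a question open. In DSR the boost of one particle generally depends on the momenta of the others \cite{GM,CCM}, and a suitable collective law might cancel the effect.

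The aim of this note is to prove lower bounds that hold for every such law; to our knowledge none has been given before. Section 2 disposes of the measure and of the energy bound. Section 3 treats non-commuting coordinates and Section 4 an energy-dependent speed of light. Section 5 extends the obstruction to Planckian energies and to arbitrary canonical transformations. We end with an observation showing that the third particle used in Sections 4 and 5 is really needed.

\section{Wave packets, ordering and integration measure}

In \cite{SU} a field is boosted by passing to momentum space, applying a non-linear map and transforming back. To allow for the modifications suggested in \cite{A} we let a boost act on $N$-photon wave functions by
\begin{equation}\label{map}
\psi\ \longmapsto\ w\cdot(\psi\circ\Phi^{-1}),
\end{equation}
where $\Phi$ is any diffeomorphism between open parts of the $N$-photon momentum space and $w$ is any measurable function. No group law or composition law is assumed. A measure on momentum space is absorbed in $w$, an energy bound restricts the domain of $\Phi$, and a change of ordering of the plane waves is a change of momentum coordinates.\footnote{Further phases depending on the space-time coordinates give more general canonical transformations, which are the subject of Section 5. We set $\hbar=c=1$.}

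The factor $w$ has no effect at large distances. Take $\psi$ of compact support, with \eqref{map} normalizable and non-zero, and displace the $i$-th packet by $L\bx_i$. The transformed state is $g\,e^{-iLS}$, where $g$ is \eqref{map} normalized with respect to $dp$ and $S(p)=\sum_i\bx_i\cdot(\Phi^{-1}p)_i$. Let $\hat x=i\nabla_p$. For bounded $f$ and $a\in\mathbb R^{3N}$,
\[
\big\langle f(p)\,e^{ia\cdot\hat x/L}\big\rangle=\int dp\,f(p)\,\bar g(p)\,g(p-a/L)\,e^{iL[S(p)-S(p-a/L)]}\ \longrightarrow\ \int dp\,f\,|g|^2e^{ia\cdot\nabla S}
\]
as $L\to\infty$, by continuity of translations in $L^2$ and dominated convergence. Thus the component of momentum $p$ is found at $L\nabla S(p)+o(L)$, whatever $w$ is. In other words the covector $\xi=\sum_i\bx_i\cdot d\bp_i$ transforms as
\begin{equation}\label{lift}
\xi\ \longmapsto\ (\Phi^{-1})^*\xi .
\end{equation}
From now on we work in this limit.

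To turn $\xi$ into worldlines we must say what the space-time coordinates are. As usual in DSR we take them to be $X^\mu=e^\mu{}_\nu(p)\,x^\nu$, with the same invertible matrix function for every photon, covariant under rotations and reflections. On the mass shell the canonical one-form becomes $\mathbf X\cdot\bth-X^0\theta^0$. Covariance forces $\theta^0=dE$, for a function $E$ of $|\bp|$ which we call the energy, and
\begin{equation}\label{theta}
\bth=r(E)\,d\hat\bp+\frac{\hat\bp\,dE}{v(E)},\qquad d\bth=\nu(E)\,dE\wedge\bth,\qquad \nu=\frac{r'-1/v}{r}.
\end{equation}
We assume that $E$ increases with $|\bp|$ and that $r,v>0$. The worldline is the set of events $(t,\by)$ with $\bx\cdot d\bp=\by\cdot\bth-t\,dE$. It is a straight line of velocity $\bv=v\hat\bp$, because $dE=\bv\cdot\bth$. The function $\nu$ vanishes if the coordinates commute, and special relativity is $\nu=0$, $v=1$.

Both readings of the $\kappa$-Minkowski example of \cite{A} are included. The non-commuting coordinates themselves correspond to the Maurer--Cartan forms $d\bp+\bp\,dE/\kappa$ or $e^{E/\kappa}d\bp$, with $|\bp|=\kappa(1-e^{-E/\kappa})$, and give $v=1$, $\nu=\mp1/\kappa$. If instead a packet is located through the commuting symbol of the ordered field, then $\bth=d\bp$ and $\nu=0$. In that case $v=e^{E/\kappa}$ for time to the right and $v=1/\cosh(E/2\kappa)$ for symmetrized time.

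Consider two photons $i,j$ with $\bv_i\neq\bv_j$. For $\bu\perp\bv_i-\bv_j$ let $U$ be the tangent vector to momentum space with $\bth_i(U)=-\bth_j(U)=\bu$ and all other momenta fixed. We call it a \emph{collision direction}, of length $|\bu|$. It satisfies $U(E_i+E_j)=0$, and $\xi(U)$ is the component along $\bu$ of the equal-time separation of the two photons. Their distance of closest approach is therefore the maximum of $\xi(U)$ over unit $U$.

If they meet at $(t,\by)$, and the other photons are at $\by_l$ at time zero, then $\xi$ is the value at the given momenta of the one-form
\begin{equation}\label{alpha}
\alpha=\by\cdot(\bth_i+\bth_j)-t\,(dE_i+dE_j)+\sum_{l\ne i,j}\by_l\cdot\bth_l ,
\end{equation}
where $t,\by,\by_l$ are held constant.\footnote{Describing a coincidence through the canonical one-form is the method of \cite{RL}.} This form annihilates the collision directions of the pair at all momenta. Let a boost of rapidity $\eta$ be the flow of a smooth vector field $Z$. By \eqref{lift} it replaces $\alpha$ with $\alpha-\eta\mathcal L_Z\alpha+O(\eta^2)$, so that the photons now miss each other by
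\begin{equation}\label{miss}
|\eta|\max_{|\bu|=1}\big|(\mathcal L_Z\alpha)(U)\big|+O(\eta^2),\qquad
(\mathcal L_Z\alpha)(U)=U\big(\alpha(Z)\big)+d\alpha(Z,U).
\end{equation}
Given some pairs, boosts and momenta, we define the \emph{loss rate} $\epsilon$ as the largest value of $|(\mathcal L_Z\alpha)(U)|$ over all of them, with $|\bu|=1$ and $|t|,|\by|,|\by_l|\le1$. Since \eqref{miss} is homogeneous in the positions, some coincidence in a configuration within distance $L$ of the observer is then missed by $\epsilon|\eta|L$, to first order in $\eta$.

\section{Loss of coincidence and non-commuting coordinates}

The first possibility raised in \cite{A} is that non-commutativity invalidates the effect. We find that non-commutativity produces it, even when the speed of light is constant.

Take two head-on photons of equal energy $E$, with $\hat\bp_1=-\hat\bp_2=\bn=(\cos\phi,\sin\phi,0)$, and keep any other momenta fixed. The relative Doppler shift caused by $Z$ is $\Delta(\phi)=Z(E_1-E_2)$, and we put
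\[
\mathcal D=\frac1{2\pi}\int_0^{2\pi}\Delta(\phi)\cos\phi\,d\phi .
\]
An ordinary boost along the first axis has $\Delta=2E\cos\phi$ and $\mathcal D=E$.

\begin{theorem}\label{t1}
For every $Z$, the loss rate of these pairs obeys $\epsilon\ge|\nu(E)\,\mathcal D|$. The constant is optimal.
\end{theorem}

\begin{proof}
We have $\bth_1(\partial_\phi)=-\bth_2(\partial_\phi)=r\,d\bn/d\phi$, which is orthogonal to $\bv_1-\bv_2$. Hence $U=r^{-1}\partial_\phi$ is a unit collision direction. Choose $t=0$, $\by_l=0$ and $\by=(0,1,0)$. From \eqref{theta} and \eqref{miss},
\[
(\mathcal L_Z\alpha)(U)=r^{-1}\partial_\phi\,\alpha(Z)+\nu\,\Delta(\phi)\cos\phi .
\]
The first term has zero mean over the circle and the second has mean $\nu\mathcal D$. This proves the bound.

For optimality let $N=2$, let $\bn$ range over the whole sphere and put $\be=(1,0,0)$. On these pairs choose $Z(E_1)=-Z(E_2)=E\,\bn\cdot\be$ and
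\[
\bth_1(Z)+\bth_2(Z)=\frac{2E}{v}\,\be+\nu Er\,\big[\be-(\bn\cdot\be)\bn\big].
\]
This is possible because the component along $\bn$ equals $Z(E_1-E_2)/v$, as \eqref{theta} requires, and the transverse components are free. All collision directions are tangent to the sphere, and \eqref{miss} gives $(\mathcal L_Z\alpha)(U)=\nu E\,\by\cdot[(\bn\cdot\be)\bu-(\bu\cdot\be)\bn]$. Its modulus is at most $|\nu|E$, while $\mathcal D=E$.
\end{proof}

In $\kappa$-Minkowski coordinates, then, any boost with the usual Doppler shift makes some head-on pair at distance $L$ miss by at least $|\eta|EL/\kappa$, to first order in $\eta$. No back-reaction of one photon on the other can reduce this.

The closest earlier statement we know is that of \cite{CCR1,CCR2}. There it is found that a deformed composition law can be made local only if the position of one particle depends on the state of the other. That argument starts from a composition law and gives no bound. Theorem \ref{t1} needs only the Doppler shift. The positions built in \cite{CCR1,CCR2}, which depend on the partner, lie outside our assumptions.

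\section{Energy-dependent speed of light and three wave packets}

We turn to the situation of \cite{SU}, in which $\nu=0$ and the speed depends on the energy. Now $\bth$ is exact, and we choose the momenta so that $\bth=d\bp$. We write $k=|\bp|$ and $E=\omega(k)$, with $\omega(0)=0$ and $v=\omega'$. Assume that at low energy
\begin{equation}\label{speed}
v=1\pm(\ell E)^n+o(E^n),\qquad n>0 .
\end{equation}
We ask the boost to respect only two kinds of coincidence, those of photon 2 with photon 1 and those of photon 2 with photon 3.

Let $\mathcal M$ be the set of triples with $\bp_1+\bp_2+\bp_3=0$, total energy $W$, and $E_1/W,\,E_3/W\in[0.3,0.4]$. Any other momenta are kept fixed. An infinitesimal boost in the direction $\bn$ changes $\bp_i$ by $\eta Z_i\bn$, where the $Z_i$ are arbitrary smooth $3\times3$ matrix functions of all the momenta. We require only that it set the triple in motion:
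\begin{equation}\label{norm}
\tfrac13\,\mathrm{tr}\,(Z_1+Z_2+Z_3)\ge W/2\quad\text{on }\mathcal M .
\end{equation}
In special relativity the left-hand side equals $W$.

\begin{theorem}\label{t2}
There are $c_n>0$, depending only on $n$, and $W_0>0$, depending only on the function $v$, with the following property. For $W<W_0$ and any boosts obeying \eqref{norm}, the loss rate on $\mathcal M$ of the pairs $12$ and $23$ satisfies $\epsilon\ge c_n(\ell W)^n$.
\end{theorem}

\begin{proof}
Use units $W=1$ and write $x=E_1$, $y=E_3$, $z=E_2=1-x-y$ and $\delta=\pm(\ell W)^n$. For small $\delta$ the triangles formed by the momenta in $\mathcal M$ are uniformly non-degenerate. The constants implied in $O(\epsilon)$ below are absolute.

\emph{Reduction to two functions.} Let $U$ be a unit collision direction of a pair $ij\in\{12,23\}$ and let $l$ be the third photon. Since $d\alpha=0$, taking only one of $\by,\by_l,t$ non-zero in \eqref{miss} gives
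\begin{equation}\label{bounds}
\|U(Z_i+Z_j)\|\le\epsilon,\qquad\|U Z_l\|\le\epsilon,\qquad\big|U(Z_i^T\bv_i+Z_j^T\bv_j)\big|\le\epsilon .
\end{equation}
Conditions \eqref{norm} and \eqref{bounds} are convex in the $Z_i$. They are invariant under $Z_i(p)\to R^{-1}Z_i(Rp)R$, with $R\in O(3)$ acting on the triple, and under the relabelling $1\leftrightarrow3$. By averaging we may assume that the $Z_i$ are invariant under these operations too.

Rotating the triple about $\bp_3$, or changing $x$ at fixed $\bp_3$, moves it along collision directions of the pair 12, on a path of bounded length. By \eqref{bounds} this changes $Z_3$ by $O(\epsilon)$. Move to $x=0.35$ and average $Z_3$ over the rotations about $\bp_3$. The result commutes with these rotations and with the reflection in the plane of the triple. Hence, for two functions $A$ and $B$,
\begin{equation}\label{AB}
Z_3=A(y)\mathbf 1+B(y)\,\bp_3\bp_3^T+O(\epsilon),\qquad Z_1=A(x)\mathbf 1+B(x)\,\bp_1\bp_1^T+O(\epsilon),
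\end{equation}
where the second relation follows by relabelling.

The sums $\Sigma=\sum_iZ_i$ and $\mathbf w=\sum_iZ_i^T\bv_i$ change by $O(\epsilon)$ along the paths of both pairs. They are thus invariant, up to $O(\epsilon)$, under rotations about two different axes, and $\mathrm{tr}\,\Sigma$ changes by $O(\epsilon)$ when $x$ and $y$ vary. Therefore $\Sigma=\mathcal E\mathbf 1+O(\epsilon)$, with one constant $\mathcal E\ge1/2$, and $\mathbf w=O(\epsilon)$.

Put $G(E)=k^2/2$. Then $\bv_i=\bp_i/G'(E_i)$ and $\bp_1\cdot\bp_3=G(z)-G(x)-G(y)$. Insert \eqref{AB} in
\[
\mathbf w=Z_1^T(\bv_1-\bv_2)+Z_3^T(\bv_3-\bv_2)+\Sigma^T\bv_2 ,
\]
multiply by $G'(z)$ and expand in $\bp_1$ and $\bp_3$. The coefficient of $\bp_1$ gives
\begin{multline}\label{fe}
\big[A(x)+2G(x)B(x)\big]\Big[1+\frac{G'(z)}{G'(x)}\Big]\\+B(x)\big[G(z)-G(x)-G(y)\big]+A(y)-\mathcal E=O(\epsilon).
\end{multline}

\emph{A finite system.} Restrict $x$ and $y$ to the three values $6/20$, $7/20$, $8/20$. Then \eqref{fe} is a system $M_\delta a=O(\epsilon)$ of nine linear equations for $a=(A,B,\mathcal E)\in\mathbb R^7$. From \eqref{speed},
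\[
G'(x)=x-\delta\,\tfrac{n+2}{n+1}\,x^{n+1}+o(\delta),
\]
so that $M_\delta=M_0+\delta M_1+o(\delta)$. The ordinary boost $a_0$, with $A(x)=x$, $B=0$ and $\mathcal E=1$, satisfies $M_0a_0=0$ and $M_1a_0=-\frac{n+2}{n+1}\,z(z^n-x^n)$.

We claim that $(a',\gamma)\mapsto M_0a'+\gamma M_1a_0$ is injective on vectors $a'$ with last component zero. After rescaling $\gamma$, an element of the kernel solves
\begin{equation}\label{lin}
A(x)\,\frac{1-y}{x}+B(x)\,\frac{1-2y}{2}+A(y)=\gamma\,z(z^n-x^n).
\end{equation}
The second difference in $y$ of the left-hand side does not depend on $x$. On the right it is $\gamma$ times the second difference of $z^{n+1}$, which is strictly monotonic in $x$ unless $n=1$. So $n=1$ or $\gamma=0$. In both cases the right-hand side is $\gamma(1-x-y)(1-2x-y)$, and $A(y)=\gamma y^2+b_1y+b_0$ at our three points. Comparing the coefficients of $y$ and of $1$,
\[
-\frac{A(x)}x-B(x)+b_1=\gamma(3x-2),\qquad\frac{A(x)}x+\frac{B(x)}2+b_0=\gamma(2x^2-3x+1).
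\]
Eliminating $B$ we obtain
\[
4\gamma(x^3-x^2)=2(b_0+b_1)x+b_0 .
\]
If $\gamma\ne0$ the roots of this cubic add up to $1$, whereas our three points add up to $21/20$. Hence $\gamma=0$, and then $b_0=b_1=0$ and $A=B=0$. This proves the claim.

Finally write $a=\mathcal Ea_0+a'$. Then
\[
M_\delta a=M_0a'+\delta\mathcal E\,M_1a_0+O(|\delta|\,|a'|)+o(\delta)\,\mathcal E .
\]
By injectivity the first two terms together have norm at least $c(|a'|+|\delta|\mathcal E)$, with $c>0$ depending only on $n$. For small $\delta$ they dominate the rest. Since $\mathcal E\ge1/2$, we get $\epsilon\ge c_n|\delta|$.
\end{proof}

The order of the bound is optimal whenever $k\,dv/dk=O(E^n)$. Indeed, for the one-particle law $Z_i=k_i\mathbf 1$ the three quantities in \eqref{bounds} are $|\bu\cdot(\hat\bp_i-\hat\bp_j)|$, zero and $|U(v_i\bp_i+v_j\bp_j)|$. All are $O(\delta)$, because $\bu\cdot(\bv_i-\bv_j)=0$. Thus no collective law improves on the simplest prescription by more than a constant factor.

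Theorems \ref{t1} and \ref{t2} together cover all the coordinates \eqref{theta} with $r$ and $v$ analytic at $E=0$, $r(0)=0$ and $v(0)=1$. If boosts have $\mathcal D\neq0$, obey \eqref{norm} at low energy and preserve the coincidences of three photons, then $\nu\equiv0$ and $v\equiv1$. Photons then have the worldlines of special relativity.

\section{Planckian particles and arbitrary transformations}

Another objection of \cite{A} is that a Planckian particle can be tracked only with Planckian probes. Theorem \ref{t2} avoids it, since it concerns low energies and separations that grow with $L$. One may still ask whether coincidence could be restored at high energy, or by transformations not of the form \eqref{map}. If all three pairs are to be respected the answer is again negative, and two of the particles may be ordinary massive ones.

Take commuting coordinates and three particles with smooth dispersion relations $E_i=\omega_i(k_i)$, $\omega_i'>0$. The first is a photon: $\omega_1$ is analytic on an interval $(0,k_*)$, and $\omega_1\to0$, $\omega_1'\to1$ as $k\to0$. Call a state \emph{regular} if $k_i\neq0$ and $\omega_i''(k_i)\ne0$ for each $i$, and the three velocities form a non-degenerate triangle. For the photon this says that its speed varies with the energy. Let $C_{ij}$ be the set of states in which the worldlines $i$ and $j$ meet.

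\begin{theorem}\label{t3}
Let $m$ be a regular state whose three worldlines pass through one event. Let $F$ be a smooth canonical transformation defined near $m$, with $F(m)$ regular, which maps each of $C_{12}$, $C_{13}$, $C_{23}$ into itself. Then the momenta of $F(m)$ are obtained from those of $m$ by a common rotation or reflection. In particular no energy changes.
\end{theorem}

\begin{proof}
\emph{The new momenta separate.} The manifold $C_{ij}$ is parametrized by the meeting event $(t,\by)$, the momenta and the third position $\bx_l$. On it
\[
\xi=\by\cdot d(\bp_i+\bp_j)-t\,d(E_i+E_j)+\bx_l\cdot d\bp_l .
\]
So the kernel of the symplectic form $d\xi$ on $C_{ij}$ consists of the collision directions of the pair, at fixed $t,\by,\bx_l$.

Three worldlines meeting pairwise at distinct events lie in a plane, and then their velocities lie on a line. Near regular states $C=C_{12}\cap C_{13}\cap C_{23}$ therefore consists of triples through one event. On $C$ we have $\xi=\by\cdot d\bP-t\,dW$, where $(W,\bP)$ is the ordinary sum of the four-momenta $p_i=(E_i,\bp_i)$. The kernel of $d\xi$ on $C$ is tangent to the five-dimensional manifolds on which $t,\by,W,\bP$ are fixed.

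Now $F$ preserves all these kernels. It maps the manifold $M$ through $m$ to the one through $F(m)$, respecting the collision directions of each pair. Those of the pair $ij$ are the tangents to the fibres of the submersion $\bp_l:M\to\mathbb R^3$. Hence, near $m$ on $M$, each new four-momentum $p_l'$ is a function of $\bp_l$ alone, and $p_1'+p_2'+p_3'$ is constant.

\emph{They are affine functions.}\footnote{This step is a uniqueness statement for collision invariants, of the kind studied for wave kinetics in \cite{ZS,Sp}. We prove the local form that we need.} Suppose that $\sum_if_i(\bp_i)$ is constant on $M$. There are Lagrange multipliers $\tau$ and $\boldsymbol\lambda$, smooth on $M$, with $\nabla f_i+\tau\bv_i=\boldsymbol\lambda$. Differentiating along $M$,
\[
Q_i\,d\bp_i+\bv_i\,d\tau=d\boldsymbol\lambda,\qquad Q_i=\mathrm{Hess}f_i+\tau\,\mathrm{Hess}\,\omega_i .
\]
A vector $\bu\neq0$ normal to the triangle of velocities defines a collision direction for every pair. On that of the pair 12, the equations for $i=1,3$ give $Q_1\bu\parallel\bv_3-\bv_1$. On that of the pair 13 we find in the same way $Q_1\bu\parallel\bv_2-\bv_1$. So $Q_1\bu=0$ and $\det Q_1=0$.

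Since $\mathrm{Hess}\,\omega_1$ is invertible, this leaves at most three values of $\tau$ for given $\bp_1$. Thus $\tau$, and with it $\boldsymbol\lambda$, is locally constant at fixed $\bp_1$. The same holds at fixed $\bp_2$ and at fixed $\bp_3$. The three planes of collision directions obey a single linear relation, the one given by $\bu$, and so span $TM$. Hence $\tau$ and $\boldsymbol\lambda$ are constant, and $f_i=\boldsymbol\lambda\cdot\bp_i-\tau E_i+\mathrm{const}$.

Applying this to the four components of $p_i'$ we get $p_i'=Tp_i+\beta_i$, with one constant matrix $T$. It is invertible, because its range contains two different tangent hyperplanes of the mass shells.

\emph{The photon shell has no other affine symmetry.} Write $\omega=\omega_1$. An affine vector field $\delta E=aE+\mathbf c\cdot\bp+b$, $\delta\bp=\mathbf d\,E+H\bp+\be$ is tangent to an open piece of the shell when
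\[
a\omega+k\,\mathbf c\cdot\hat\bp+b=\omega'\,\hat\bp\cdot(\omega\,\mathbf d+kH\hat\bp+\be).
\]
By analyticity this holds on the whole shell. Separating spherical harmonics, the symmetric part of $H$ is a multiple $h\mathbf 1$ of the identity, and
\[
k\,\mathbf c=\omega'(\omega\,\mathbf d+\be),\qquad a\omega+b=hk\omega' .
\]
The limit $k\to0$ gives $\be=0$, $b=0$, and then $\mathbf c=\mathbf d$, $a=h$. If $\mathbf c\ne0$ we have $\omega\omega'=k$, and if $a\ne0$ we have $\omega=k\omega'$. Either gives $\omega=k$, which is excluded. So the field is a rotation.

The map $p\mapsto Tp+\beta_1$ sends an open piece of the shell onto another, and must therefore permute the rotation fields. It preserves their common zero set (the energy axis), the span of their values (the spatial directions) and their orbits (spheres). Hence it has the form $E'=a'E+b'$, $\bp'=\sigma R\bp$, with $\sigma>0$ and $R\in O(3)$. Then $\omega(\sigma k)=a'\omega(k)+b'$, which continues analytically to small $k$ and gives $b'=0$, $a'=\sigma$. If $\sigma\neq1$, iterating towards $k=0$ gives $\omega=k$ again. So $\sigma=1$.

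For $i=2,3$ we now have $\bp_i'=R\bp_i+\be_i$ and $E_i'=E_i+\mathrm{const}$. Differentiating the dispersion relation shows that $R\bp_i+\be_i$ is parallel to $R\bp_i$ on an open set. Hence $\be_i=0$.
\end{proof}

A transformation which produces any Doppler shift or aberration of such a triple must therefore destroy some coincidence. This holds at every energy and without expanding in $\ell$.

\section{Observation on two-particle systems}

Our last remark concerns the argument of Section V of \cite{SU}, which uses only two packets. With commuting coordinates this is not enough, and to that extent the doubt expressed in \cite{A} was justified.

Let $\omega$ be smooth on $[0,\infty)$, with $\omega(0)=0$, $\omega'(0)=1$, $\omega'>0$, and $\omega''\ne0$ for $k>0$. Examples are the symmetrized ordering of Section 2 and $\omega=k/(1+\ell k)$, which has a maximum energy. With $d\mu=d^3p/2k$, let
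\[
\Psi(x_1,x_2)=\int d\mu(\bp)\,d\mu(\bq)\,\psi(\bp,\bq)\,e^{-ip\cdot x_1-iq\cdot x_2}
\]
be the two-photon field. Translations act in the ordinary way.

\begin{proposition}
There is a unitary representation of the connected Lorentz group on $L^2(d\mu\,d\mu)$, of the form \eqref{map}, which tends to the ordinary one at low energy on non-collinear pairs and has loss rate zero wherever it is smooth (on an open set of full measure). Moreover $\Psi(x,x)$ vanishes identically in one frame if and only if it does so in all frames.
\end{proposition}

\begin{proof}
We transform the total momentum and the internal variables separately, as in the construction of Bakamjian and Thomas \cite{BT}. Put $\bP=\bp+\bq$, $K=|\bP|$, $s=|\bp|+|\bq|\ge K$ and $z=(|\bp|-|\bq|)/K\in[-1,1]$, and let $\varphi$ be the azimuth of $\bp$ about $\bP$. Then
\[
W=\omega\Big(\frac{s+Kz}2\Big)+\omega\Big(\frac{s-Kz}2\Big),\qquad
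d\mu\,d\mu=\frac{d^3P\,ds\,dz\,d\varphi}8=\frac{d^3P\,dW\,dz\,d\varphi}{4(v_1+v_2)} .
\]
The energy $W$ increases with $s$. Its value $W_K(z)$ at $s=K$ is even in $z$ and strictly monotonic in $|z|$. The maximum $h(K)$ of $W_K$ is $\omega(K)$ for convex $\omega$ and $2\omega(K/2)$ for concave $\omega$.\footnote{The second expression is the two-particle scaling of \cite{MS}.}

At fixed $P=(W,\bP)$ the allowed $z$ are those with $W_K(z)\le W$. On this set replace $z$ by the odd increasing function $\zeta\in[-1,1]$ with $d\zeta\propto dz/(v_1+v_2)$. The measure becomes $\rho(P)\,d^4P\,d\zeta\,d\varphi/4\pi$, with $\rho>0$. There are two regions.

If $W>h(K)$, associate with $(\bp,\bq)$ the pair of ordinary null vectors having the same $\bP$ and $\varphi$, with $s$ replaced by $\tilde s=h^{-1}(W)$ and $z$ by $\zeta$. Up to null sets this is a bijection onto all such pairs, and we let the Lorentz group act on them linearly. This preserves $d^3P\,d\tilde s\,d\zeta\,d\varphi$.

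If $W<h(K)$, define $\lambda\in(0,1)$ by $W=W_K(\lambda)$. Keep $\lambda$ and $\zeta$ fixed, and transform $\bP$ and $\varphi$ as the momentum and the linear polarization of an ordinary photon. This preserves $K^{-1}d^3P\,d\lambda\,d\zeta\,d\varphi$.

In both regions we have a group action in which the new total momentum $P'$ is an invertible function of $P$ alone. It is smooth where the pair and its image are non-collinear and $W\neq h(K)$. Two worldlines meet exactly when $\xi$ is a linear combination of the $dP_\mu$, and \eqref{lift} preserves this property.

The invariant measures differ from $d\mu\,d\mu$ by functions of $P$. Hence \eqref{map} is a unitary representation with a factor $w$ depending only on $P$. It maps the subspace of functions of $P$ onto itself, and so commutes with the orthogonal projector $\Pi$ on that subspace. By Plancherel's theorem
\[
\int d^4x\,|\Psi(x,x)|^2=(2\pi)^4\,\|\rho^{1/2}\Pi\psi\|^2 ,
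\]
which vanishes exactly when $\Pi\psi=0$.

Finally, under the scaling $\omega(k)\to\omega(\ell k)/\ell$ with $\ell\to0$, every non-collinear pair enters the first region, and $\tilde s\to s$, $\zeta\to z$ together with all derivatives.
\end{proof}

Using this law for photons 1 and 2, and $Z_3=k_3\mathbf 1$ for photon 3, one satisfies \eqref{norm} at low energy and preserves all the coincidences of the pair 12. Any family of disjoint pairs can be treated in the same way. The two overlapping pairs of Theorem \ref{t2} are therefore the smallest arrangement for which an energy-dependent speed of light forces a loss of coincidence.

\end{document}
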